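\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}_\tau}
\newcommand{\pD}{\partial D}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{The indicator function for the wave equation with multiple types of cavities: $C^1$ boundaries, degenerate points and sign cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the enclosure method for the wave equation outside Dirichlet, Robin and dissipative cavities. M.~Kawashita and W.~Kawashita found the top term of the indicator function for $C^4$ cavities with non-degenerate nearest points. Their formula gives the distance to the cavities when this term does not cancel. We obtain the top term for $C^1$ cavities and the second term for $C^2$ cavities, with no non-degeneracy assumption. We show that the usual indicator function can fail to give the distance, whereas a modified one, formed from the same measurement, always gives it. That measurement also determines all the nearest points and, in the $C^2$ case, the curvatures and the dissipation coefficient at each of them.
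\end{abstract}

\section{Introduction}

Ikehata's enclosure method \cite{I99} locates an unknown object through the exponential rate of an indicator function with a large parameter. For waves observed during a finite time it was developed in \cite{I10,I12,I13}, where the rate is the length of the shortest reflected path. The proofs use the fact that all cavities contribute with the same sign. If different boundary conditions are present, their contributions may cancel. This paper describes the cancellation and shows how to avoid it.

Let $D\subset\R^3$ be a nonempty finite union of bounded open sets with $C^1$ boundaries and disjoint closures. They are sorted into three groups $D^{n_+}$, $D^{n_-}$, $D^d$. Write $D^n=D^{n_+}\cup D^{n_-}$ and $\Omega=\R^3\setminus\overline D$, and let $\nu$ be the outer unit normal of $D$. Let $u$ be the finite energy solution (cf.\ \cite{DL}) of
\begin{equation}\label{wave}
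\begin{cases}
(\partial_t^2-\Delta)u=0&\text{in }(0,T)\times\Omega,\\
(\partial_\nu-\lambda_1\partial_t-\lambda_0)u=0&\text{on }(0,T)\times\pD^n,\\
u=0&\text{on }(0,T)\times\pD^d,\\
u(0,\cdot)=0,\quad\partial_tu(0,\cdot)=f&\text{in }\Omega,
\end{cases}
\end{equation}
where $\lambda_0,\lambda_1\in L^\infty(\pD^n)$ are real and $\lambda_1\ge0$. As in \cite{KK}, we assume that for some $\mu_1\in(0,1)$
\begin{equation}\label{gap}
\lambda_1\le1-\mu_1\ \text{ on }\pD^{n_+},\qquad \lambda_1\ge1+\mu_1\ \text{ on }\pD^{n_-}.
\end{equation}
The wave speed is normalized to one. For the speed $\sqrt{\gamma_0}$ used in \cite{KK}, replace $\tau,T,\lambda_1,\lambda_0,v,I_\tau$ below by $\tau/\sqrt{\gamma_0}$, $\sqrt{\gamma_0}T$, $\lambda_1/\sqrt{\gamma_0}$, $\lambda_0/\gamma_0$, $\gamma_0v$, $\gamma_0I_\tau$.

The wave is emitted and observed on a bounded open set $B$ with $C^1$ boundary and $\overline B\subset\Omega$. We assume that $f$ is bounded, vanishes outside $B$, and satisfies $f\ge c>0$ on $B$. The case $f\le-c$ follows by linearity. Put
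$$
\Phi_\tau(x,y)=\frac{e^{-\tau|x-y|}}{4\pi|x-y|},\qquad v(x)=\int_B\Phi_\tau(x,y)f(y)\,dy,
$$
and define the indicator function $I_\tau$ by
$$
{\mathcal R}_\tau(y)=\int_0^Te^{-\tau t}u(t,y)\,dt-v(y),\qquad I_\tau=\int_Bf\,{\mathcal R}_\tau\,dy .
$$
The positive and negative cavities are $D^+=D^{n_+}$ and $D^-=D^{n_-}\cup D^d$. We set $l_0=\dist(D,B)$, $l_0^\pm=\dist(D^\pm,B)$ and
$$
b=\frac{1-\lambda_1}{1+\lambda_1}\ \text{ on }\pD^n,\qquad b=-1\ \text{ on }\pD^d .
$$
The closest earlier results are due to M.~Kawashita and W.~Kawashita. The non-degenerate condition and the constant ${\mathcal T}_0$ are recalled in section~\ref{s2}.

\begin{Thm}[{\cite[Theorems 1.2 and 3.1]{KK}}]\label{known}
Let $T>2l_0$ and $f\in C^1(\overline B)$.

\noindent(1) If $l_0^+\ne l_0^-$, then
\begin{equation}\label{rate}
\lim_{\tau\to\infty}(2\tau)^{-1}\log|I_\tau|=-l_0 .
\end{equation}
(2) Let $\pD$ be $C^4$, let $\lambda_1$ be $C^2$, and let $B$ be convex with $C^2$ boundary. Under the non-degenerate condition, $\tau^4e^{2\tau l_0}I_\tau\to\pi{\mathcal T}_0$. Hence (\ref{rate}) holds if ${\mathcal T}_0\ne0$.
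\end{Thm}

For cavities of one type and a ball $B$, Ikehata \cite{I14,I17} had expressed the top term by integrals of $v$ when $\pD$ is $C^3$, and had evaluated it in the non-degenerate case. A second term is given in \cite[Theorem 1.2]{I14} for non-degenerate $C^5$ cavities with $\lambda_1=0$. A sequel that weakens the smoothness in Theorem~\ref{known}~(2) is announced in \cite[Remark 3.6]{KK}; we have not seen it.

Thus for $l_0^+=l_0^-$ three restrictions remain: smoothness, non-degeneracy, and ${\mathcal T}_0\ne0$. Theorem~\ref{top} removes the first two from the asymptotic formula, and Theorem~\ref{second} gives the next term. The third cannot be removed from (\ref{rate}), by Example~\ref{flat}. However, Theorem~\ref{distance} shows that $\int_B|f{\mathcal R}_\tau|\,dy$ gives $l_0$ under the standing assumptions alone.

In place of the asymptotic solution of \cite{KK}, we insert a Lipschitz trial function into a variational identity. Several ingredients are known. The identity is a variant of the energy representation in \cite[Lemma 2.1]{I14}. The trace inequality with sharp constant on $C^1$ domains goes back to Lou and Zhu \cite{LZ}, and the weighted estimate in the Appendix is Agmon's method \cite{Ag}. For sound-soft obstacles, the maximum principle and smaller observation sets were used in \cite{I13} to find first reflection points and information on the curvature.

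Section~\ref{s2} describes the points attaining $l_0$. Section~\ref{s3} states the results and reduces them to an elliptic problem. The trial function is constructed in section~\ref{s4}, and the asymptotic formulas are proved in section~\ref{s5}. Section~\ref{s6} separates the positive and negative contributions.

\section{Stationary points}\label{s2}

Let $E_0=\{(x,y)\in\overline D\times\overline B:|x-y|=l_0\}$. Every $(x,y)\in E_0$ lies in $\pD\times\partial B$ and satisfies
\begin{equation}\label{normal}
y=x+l_0\nu_x,\qquad x=y+l_0\nu_y,
\end{equation}
where $\nu_y$ is the outer normal of $B$ (cf.\ \cite[Lemma 2.1]{KK}). So each point of a pair determines the other, and the compact sets
$$
Y^\pm=\{y\in\overline B:\dist(y,D^\pm)=l_0\}
$$
are disjoint. Their union $Y$ is not empty. We write $v_g=\int\Phi_\tau(\cdot,y)g(y)\,dy$ and
$$
m_\tau=\int_{\pD}v^2\,dS .
$$
Throughout, $\tau$ is large, and $c,C,\delta$ are positive constants independent of $\tau$. A quantity is called \emph{negligible} if it is $O(e^{-\tau(2l_0+\delta)})$ for some $\delta$.

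\begin{Lemma}\label{lower}
Let $(x_0,y_0)\in E_0$, let $U$ be an open neighborhood of $y_0$, and let $g=f1_U$. Then $\int_{\pD\cap\{|x-x_0|<1/\tau\}}v_g^2\,dS\ge c\tau^{-8}e^{-2\tau l_0}$. In particular, $c\tau^{-8}\le e^{2\tau l_0}m_\tau\le C$.
\end{Lemma}
{\it Proof.} The part of $B$ within $1/\tau$ of $y_0$ has volume at least $c\tau^{-3}$. Hence $v_g\ge c\tau^{-3}e^{-\tau l_0}$ on the domain of integration, whose area is at least $c\tau^{-2}$. The upper bound is clear. \qed

For the rest of this section, let $\pD$ and $\partial B$ be $C^2$ and let $B$ be convex. Fix $(x_0,y_0)\in E_0$, and take orthonormal coordinates with $x_0=0$ and $y_0=(0,0,l_0)$. Near these points, $\pD$ and $\overline B$ are parametrized by
$$
x(\xi)=(\xi,-h_D(\xi)),\qquad y(\zeta,s)=(\zeta,\,l_0+h_B(\zeta)+s)\qquad(\xi,\zeta\in\R^2,\ s\ge0),
$$
where $h_D,h_B$ and their gradients vanish at $0$. Let $G$ and $H\ge0$ be their Hessians at $0$, and put
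$$
S=I+l_0H,\qquad K=G+HS^{-1},\qquad W=I+l_0(G+K)=S^{-1}+2l_0K .
$$
With $\varrho=|\xi|^2+|\zeta|^2+s$, Taylor's formula gives
\begin{gather}
|x(\xi)-y(\zeta,s)|=l_0+s+q(\xi,\zeta)+o(\varrho),\label{taylor}\\
\begin{aligned}
2q(\xi,\zeta)&=G\xi\cdot\xi+H\zeta\cdot\zeta+l_0^{-1}|\xi-\zeta|^2\\
&=K\xi\cdot\xi+l_0^{-1}S(\zeta-S^{-1}\xi)\cdot(\zeta-S^{-1}\xi).
\end{aligned}\label{q}
\end{gather}
Since $l_0$ is the minimum, $K\ge0$, and so $W>0$. By (\ref{q}),
\begin{equation}\label{qlow}
q\ge c|\zeta|^2-C|\xi|^2,\qquad q\ge c|\xi|^2-C|\zeta|^2 .
\end{equation}
The \emph{non-degenerate condition} of \cite{KK} requires $q$ to be positive definite, that is $K>0$, at every point of $E_0$. In that case $E_0$ is finite, and the constant of \cite{KK} is
$$
{\mathcal T}_0=\sum_{(x_0,y_0)\in E_0}\frac{b(x_0)f(y_0)^2}{2\det S\,\sqrt{\det K}} .
$$

\section{Main results and a variational form of $I_\tau$}\label{s3}

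If $\lambda_1$ is continuous, fix a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$ and
$$
|\nu_x-\nu_{x'}|+|b(x)-b(x')|\le\omega(|x-x'|)\qquad(x,x'\in\pD).
$$

\begin{Thm}\label{top}
Let $\pD$ be $C^1$ and let $\lambda_1$ be continuous. Then, as $\tau\to\infty$,
$$
I_\tau=2\tau\Big\{\int_{\pD}b\,v^2\,dS+O\big(\omega(1/\tau)\,m_\tau\big)\Big\}+O(\tau^{-1}e^{-\tau T}).
$$
\end{Thm}
The error in braces is always $o(m_\tau)$. It is $O(\tau^{-\theta}m_\tau)$ if $\pD$ is $C^{1,\theta}$ and $\lambda_1$ is $C^{0,\theta}$, $0<\theta\le1$. For $\theta=1$ this order is optimal, as the term with $\lambda_0$ in the next formula shows.

\begin{Thm}\label{second}
Let $\pD$ be $C^2$ with mean curvature ${\mathcal M}$, taken positive for a ball, and let $\lambda_1$ be Lipschitz. Put $\lambda_0=0$ on $\pD^d$. Then
\begin{align*}
I_\tau={}&2\tau\int_{\pD}b\,v^2\,dS+\int_{\pD}(1+2b-b^2)(\partial_\nu v-\tau v)v\,dS\\
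&-\int_{\pD}\big\{(1+b)^2\lambda_0+2b^2{\mathcal M}\big\}v^2\,dS
+O\Big(\frac{(\log\tau)^2}{\tau}m_\tau\Big)+O(\tau^{-1}e^{-\tau T}).
\end{align*}
\end{Thm}

These two theorems do not use (\ref{gap}). To avoid cancellation, write $t_\pm=\max\{\pm t,0\}$ and define, for open $U\subset\R^3$,
$$
I^\pm_\tau(U)=\int_{U\cap B}(f{\mathcal R}_\tau)_\pm\,dy,\qquad I_\tau^\pm=I_\tau^\pm(\R^3),\qquad I^*_\tau=I_\tau^++I_\tau^- .
$$
Like $I_\tau=I^+_\tau-I^-_\tau$, they are computed from $u$ on $(0,T)\times B$.

\begin{Thm}\label{distance}
Let $\pD$ and $\partial B$ be $C^1$, and let $\lambda_0,\lambda_1\in L^\infty(\pD^n)$ satisfy (\ref{gap}).

\noindent(1) If $T<2l_0$, then $e^{\tau T}I^*_\tau\to0$. If $T>2l_0$, then $e^{\tau T}I^*_\tau\to\infty$ and
$$
\lim_{\tau\to\infty}(2\tau)^{-1}\log I^*_\tau=-l_0 .
$$
(2) Let $T>2l_0$. If $U\cap Y^\pm\ne\emptyset$, then $(2\tau)^{-1}\log I^\pm_\tau(U)\to-l_0$. If $\overline U\cap Y^\pm=\emptyset$, then $I_\tau^\pm(U)$ is negligible.

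\noindent(3) If $T>2l_0$ and $\lambda_1$ is continuous, then up to a negligible term
$$
I^\pm_\tau=2\tau\big(1+O(\omega(1/\tau))\big)\int_{\pD^\pm}|b|\,v^2\,dS .
$$
\end{Thm}
By (2), the measurement determines $Y^+$ and $Y^-$. It therefore decides which of $l_0^+<l_0^-$, $l_0^+=l_0^-$, $l_0^+>l_0^-$ holds. By (\ref{normal}) it also gives every nearest point of $D$.

In the non-degenerate case we recover the formula of \cite{KK} with less smoothness.

\begin{Cor}\label{nondeg}
Let $\pD$ and $\partial B$ be $C^2$, let $B$ be convex, and let $\lambda_1$ and $f|_{\overline B}$ be continuous. Under the non-degenerate condition,
$$
I_\tau=\pi\tau^{-4}e^{-2\tau l_0}\{{\mathcal T}_0+o(1)\}+O(\tau^{-1}e^{-\tau T}).
$$
If the boundaries are $C^{2,\theta}$ and $\lambda_1$, $f|_{\overline B}$ are $C^{0,\theta}$, $0<\theta\le1$, then $o(1)$ can be replaced by $O(\tau^{-\theta/2})$.
\end{Cor}

Each nearest point can also be examined separately, even if it is degenerate or not isolated.

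\begin{Thm}\label{profile}
Let $\pD$ and $\partial B$ be $C^2$, let $B$ be convex, let $\lambda_1$ and $f|_{\overline B}$ be continuous, and let $T>2l_0$. For every $(x_0,y_0)\in E_0$ and $\zeta\in\R^2$,
$$
\lim_{\tau\to\infty}\tau^2e^{2\tau l_0}{\mathcal R}_\tau\big(y(\zeta/\sqrt\tau,0)\big)
=\frac{b(x_0)f(y_0)}{2\sqrt{\det S\det W}}\exp\Big(-\frac{(S-W^{-1})\zeta\cdot\zeta}{2l_0}\Big).
$$
\end{Thm}
Here $S$ and $f(y_0)$ are known, and $b(x_0)\ne0$ by (\ref{gap}). The dependence on $\zeta$ gives $W$, hence the second fundamental form $G$. The value at $\zeta=0$ then gives $b(x_0)$. It equals $-1$ exactly for a Dirichlet cavity, and otherwise it determines $\lambda_1(x_0)$.

\begin{Remark}\rm
(i) In \cite{KK} the rate $O(\tau^{-1/2})$ is stated for $C^2$ boundary $\partial B$, although the Laplace lemma used there asks for a H\"older continuous Hessian. Corollary~\ref{nondeg} makes that requirement explicit. Under the hypotheses of \cite{KK}, the error in Theorem~\ref{top} itself is $O(\tau^{-5}e^{-2\tau l_0})+O(\tau^{-1}e^{-\tau T})$.

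(ii) For $\lambda_1=0$, Theorem~\ref{second} gives $\lambda_0$ the relative contribution $-2\lambda_0/\tau$. This agrees with the reflection factor $(\tau-\lambda_0)/(\tau+\lambda_0)$ of a plane. It is twice the value in the arXiv version of \cite[Theorem 1.2]{I14}.
\end{Remark}

In the following examples $B=\{|x|<a\}$, $f=1_B$, $\lambda_0=\lambda_1=0$, $l_0^+=l_0^-$ and $T>2l_0$. On $\pD$ we then have $v\sim a\,e^{-\tau(|x|-a)}/(2\tau^2|x|)$.

\begin{Ex}\rm
Let $D^+$ be a solid torus of revolution centered at $0$, and let $D^d$ be a ball. The nearest points of $D^+$ form a circle, so they are degenerate. The integrals of $e^{2\tau l_0}v^2$ over $\pD^+$ and $\pD^d$ have the exact orders $\tau^{-9/2}$ and $\tau^{-5}$. By Theorem~\ref{top}, $I_\tau$ is positive and of exact order $\tau^{-7/2}e^{-2\tau l_0}$.
\end{Ex}

\begin{Ex}\rm
Let $D^+$ be a ball of radius $a'$ and let $D^d=-D^+$. Then ${\mathcal T}_0=0$. Theorem~\ref{second} gives $I_\tau\sim-(4/a')\int_{\pD^+}v^2\,dS$, so (\ref{rate}) still holds.
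\end{Ex}

\begin{Ex}\label{flat}\rm
Let $D^+\subset\{x_3>a+l_0\}$ be a smooth convex body whose boundary contains a flat disc centered at $(0,0,a+l_0)$, and let $D^d=-D^+$. The non-degenerate condition holds, since $K=(a+l_0)^{-1}I$. Nevertheless $I_\tau$ is negligible, as we prove in section~\ref{s54}. So (\ref{rate}) is false here.
\end{Ex}

We now pass to an elliptic problem. Let $V=\{\varphi\in H^1(\Omega):\varphi=0\text{ on }\pD^d\}$, $\cB=\partial_\nu-\tau\lambda_1-\lambda_0$, and
\begin{gather*}
\langle\psi,\varphi\rangle_\tau=\int_\Omega(\nabla\psi\cdot\nabla\varphi+\tau^2\psi\varphi)\,dx,\qquad\|\varphi\|_\tau^2=\langle\varphi,\varphi\rangle_\tau,\\
a_\tau[\psi,\varphi]=\langle\psi,\varphi\rangle_\tau+\int_{\pD^n}(\tau\lambda_1+\lambda_0)\psi\varphi\,dS .
\end{gather*}
The divergence theorem, with a fixed smooth field transversal to $\pD$, gives
\begin{equation}\label{trace}
\tau\|\varphi\|^2_{L^2(\pD)}\le C\|\varphi\|_\tau^2\qquad(\varphi\in H^1(\Omega)).
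\end{equation}
Hence $a_\tau$ is uniformly bounded in this norm, and $a_\tau[\varphi,\varphi]\ge(1-C/\tau)\|\varphi\|_\tau^2$.

Let ${\mathcal F}$ be the set of bounded, compactly supported $g\ge0$ whose support has distance at least $l_0/2$ from $D$. For $g\in{\mathcal F}$, let $w_g\in V$ solve $a_\tau[w_g,\varphi]=\int g\varphi\,dx$ for all $\varphi\in V$. Put
$$
R_g=w_g-v_g,\qquad J_\tau[g]=\int_\Omega gR_g\,dx .
$$
By Green's formula,
\begin{equation}\label{R}
a_\tau[R_g,\varphi]=\int_{\pD^n}\varphi\,\cB v_g\,dS\quad(\varphi\in V),\qquad R_g=-v_g\ \text{ on }\pD^d .
\end{equation}
The function $z={\mathcal R}_\tau-R_f$ lies in $V$, and by (\ref{wave})
$$
a_\tau[z,\varphi]=-e^{-\tau T}\Big\{\int_\Omega(\partial_tu(T)+\tau u(T))\varphi\,dx+\int_{\pD^n}\lambda_1u(T)\varphi\,dS\Big\}.
$$
So $\|z\|_\tau\le Ce^{-\tau T}$ and $\|\Delta z\|_{L^2(\Omega)}\le C\tau e^{-\tau T}$. With interior $H^2$ estimates and Sobolev's embedding, this yields
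\begin{equation}\label{trunc}
\|{\mathcal R}_\tau-R_f\|_{L^2(B)}\le C\tau^{-1}e^{-\tau T},\qquad\sup_{\overline B}|{\mathcal R}_\tau-R_f|\le C\tau e^{-\tau T}.
\end{equation}
It therefore suffices to prove all the results with $R_f$ in place of ${\mathcal R}_\tau$.

\begin{Lemma}\label{var}
Let $g\in{\mathcal F}$, and let $P\in H^1(\Omega)$ equal $-v_g$ on $\pD^d$. Then
\begin{equation}\label{varid}
J_\tau[g]=\int_{\pD^n}(v_g+2P)\cB v_g\,dS-\int_{\pD^d}v_g\partial_\nu v_g\,dS-a_\tau[P,P]+O({\mathcal E}(P)^2)
\end{equation}
uniformly in $g$ and $P$, where
$$
{\mathcal E}(P)=\sup_{\varphi\in V,\ \|\varphi\|_\tau=1}\Big|\int_{\pD^n}\varphi\,\cB v_g\,dS-a_\tau[P,\varphi]\Big| .
$$
\end{Lemma}
{\it Proof.} Green's formula gives
$$
J_\tau[g]=a_\tau[v_g,R_g]+\int_{\pD^n}R_g\cB v_g\,dS-\int_{\pD^d}v_g\partial_\nu v_g\,dS.
$$
Taking $\varphi=v_g+R_g$ in (\ref{R}), we obtain (\ref{varid}) for $P=R_g$, with no remainder. In general $e=R_g-P\in V$, and (\ref{R}) gives
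$$
2\int_{\pD^n}e\,\cB v_g\,dS-a_\tau[R_g,R_g]+a_\tau[P,P]=a_\tau[e,e].
$$
So the remainder is $a_\tau[e,e]$. By (\ref{R}) again, $\frac12\|e\|_\tau^2\le a_\tau[e,e]\le{\mathcal E}(P)\|e\|_\tau$. \qed

\section{Construction of a trial function}\label{s4}

In this section $\pD$ is $C^1$, $\lambda_1$ is continuous and $g\in{\mathcal F}$. We abbreviate
$$
v=v_g,\qquad m=\int_{\pD}v^2\,dS,\qquad\eps=\omega(1/\tau),\qquad\rho=\dist(\cdot,D).
$$
All constants, and the lower bound for $\tau$, are independent of $g$. By concavity, $\eps\ge c/\tau$ and $\omega(s+1/\tau)\le(1+\tau s)\eps$. For $0<d_0\le l_0/4$, differentiating the kernel gives
\begin{equation}\label{grad}
|\nabla v|\le(\tau+1/d_0)\,v\qquad\text{where }\rho\le d_0 .
\end{equation}
Apart from $(\Delta-\tau^2)v=0$ in this region, we use nothing else about $v$.

Set $b=-1$ on a small closed neighborhood of $\pD^d$. Extend $b$ and the components of $\nu$ to $\R^3$ with modulus of continuity $C\omega$, by McShane's formula. Project the values onto $[-1,1]$ and onto the closed unit ball, respectively, and mollify at scale $1/\tau$. We obtain a smooth function $\beta$ and a smooth field $N$ with $\beta=-1$ on $\pD^d$ and
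$$
|\beta|,|N|\le1,\qquad|\nabla\beta|+|\nabla N|\le C\eps\tau,\qquad|\beta-b|+|N-\nu|\le C\eps\ \text{ on }\pD .
$$
At almost every $x\in\Omega$, $\nabla\rho(x)$ is the normal at the point of $\pD$ nearest to $x$. Hence
\begin{equation}\label{Nrho}
N\cdot\nabla\rho\ge1-C\omega(\rho+1/\tau)\qquad\text{a.e. in }\Omega .
\end{equation}
We fix $d_0$ so small that $C\omega(2d_0)\le1/10$ for this $C$.

\begin{Lemma}\label{inside}
The function $r=\partial_\nu v-\tau v$ on $\pD$ satisfies
$$
\int_{\pD}|r|\,v\,dS\le C\eps\tau m,\qquad\int_{\pD}r^2\,dS\le C\eps\tau^2m .
$$
\end{Lemma}
{\it Proof.} We have
$$
(1-C\eps)\tau m\le\tau\int_D\dv(v^2N)\,dx\le(1+C\eps)\int_D(|\nabla v|^2+\tau^2v^2)\,dx .
$$
The last integral equals $\int_{\pD}v\partial_\nu v\,dS$. Thus $\int_{\pD}rv\,dS\ge-C\eps\tau m$. By (\ref{grad}), $r\le v/d_0$, so $|r|\le2v/d_0-r$. This proves the first estimate. The second follows because $|r|\le C\tau v$. \qed

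\begin{Lemma}\label{outside}
$\displaystyle 2\tau\int_{\Omega\cap\{\rho<d_0\}}e^{-4\tau\rho}v^2\,dx\le(1+C\eps)m$.
\end{Lemma}
{\it Proof.} Put $t(s)=C_1\eps(1+\tau s)$ and $t_0=\min\{t,1/10\}$. Fix $C_1$ large, and then take $\tau$ large. By (\ref{grad}) and (\ref{Nrho}), on $\{0<\rho<d_0\}$ we have
$$
N\cdot\nabla\rho\ge1-t_0(\rho),\qquad|\dv(v^2N)|\le(2+t_0(\rho))\tau v^2 .
$$
The function $p(s)=(1+10t(s))e^{-4\tau s}$ satisfies $-p'\ge(4+30t)\tau e^{-4\tau s}$. Let $X=(p(\rho)-p(d_0))_+v^2N$, a Lipschitz field supported in $\{\rho\le d_0\}$. On $\{0<\rho<d_0\}$,
$$
-\dv X\ge\{(4+30t)(1-t_0)-(1+10t)(2+t_0)\}\,\tau e^{-4\tau\rho}v^2 .
$$
The factor in braces is $2+10t-5t_0-40tt_0\ge2$. Finally,
$-\int_\Omega\dv X\,dx=\int_{\pD}X\cdot\nu\,dS\le p(0)m$. \qed

Our trial function is
$$
P=\beta Z,\qquad Z=\eta v,\qquad\eta=\frac{(e^{-2\tau\rho}-e^{-2\tau d_0})_+}{1-e^{-2\tau d_0}} .
$$

\begin{Lemma}\label{trial}
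We have $\|P\|_\tau^2=\tau\int_{\pD}b^2v^2\,dS+O(\eps\tau m)$ and
$$
\Big|\langle P,\varphi\rangle_\tau-\tau\int_{\pD}b\,v\varphi\,dS\Big|\le C(\eps\tau m)^{1/2}\|\varphi\|_\tau\qquad(\varphi\in H^1(\Omega)).
$$
\end{Lemma}
{\it Proof.} Testing the equation for $v$ with $\eta^2v$, and using Lemmas~\ref{inside} and~\ref{outside}, we get
\begin{equation}\label{Z}
\|Z\|_\tau^2=\int_\Omega|\nabla\eta|^2v^2\,dx-\int_{\pD}v\partial_\nu v\,dS\le(1+C\eps)\tau m .
\end{equation}
Consider the nonnegative symmetric form
$$
Q[\psi,\varphi]=\int_\Omega\big\{(\nabla\psi+\tau\psi N)\cdot(\nabla\varphi+\tau\varphi N)+\tau^2(1-|N|^2)\psi\varphi\big\}dx .
$$
It equals $\langle\psi,\varphi\rangle_\tau+\tau\int_\Omega N\cdot\nabla(\psi\varphi)\,dx$. Integration by parts and (\ref{trace}) give
\begin{equation}\label{Q}
Q[\psi,\varphi]=\langle\psi,\varphi\rangle_\tau-\tau\int_{\pD}\psi\varphi\,dS+O(\eps\|\psi\|_\tau\|\varphi\|_\tau).
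\end{equation}
Since $Z=v$ on $\pD$, (\ref{Z}) and (\ref{Q}) imply $Q[Z,Z]\le C\eps\tau m$. Consequently
$$
Q[P,P]\le2Q[Z,Z]+2\int_\Omega|\nabla\beta|^2Z^2\,dx\le C\eps\tau m,\qquad\|P\|_\tau^2\le C\tau m .
$$
Now put $\psi=P$ in (\ref{Q}) and recall that $|\beta-b|\le C\eps$ on $\pD$. The choice $\varphi=P$ gives the first assertion. The Cauchy--Schwarz inequality for $Q$ gives the second. \qed

\section{Asymptotic form of $I_\tau$}\label{s5}

\subsection{The top term}

Theorem~\ref{top} follows from (\ref{trunc}) and the case $g=g'=f$ of the next estimate.

\begin{Prop}\label{key}
Let $\pD$ be $C^1$ and let $\lambda_1$ be continuous. There are $C$ and $\tau_0$ such that, for all $\tau\ge\tau_0$ and all $g,g'\in{\mathcal F}$,
$$
\Big|\int_\Omega g'R_g\,dx-2\tau\int_{\pD}b\,v_gv_{g'}\,dS\Big|\le C\tau\,\omega(1/\tau)\|v_g\|_{L^2(\pD)}\|v_{g'}\|_{L^2(\pD)} .
$$
\end{Prop}
{\it Proof.} First let $g'=g$, and use the notation of section~\ref{s4}. On $\pD^n$,
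\begin{equation}\label{Bv}
\cB v=\tau(1+\lambda_1)bv+r-\lambda_0v .
\end{equation}
By Lemma~\ref{trial} and (\ref{trace}), for $\varphi\in V$ with $\|\varphi\|_\tau=1$,
$$
a_\tau[P,\varphi]=\tau\int_{\pD^n}(1+\lambda_1)bv\varphi\,dS+O((\eps\tau m)^{1/2}).
$$
Together with Lemma~\ref{inside}, this shows that ${\mathcal E}(P)^2\le C\eps\tau m$. Insert Lemmas~\ref{inside} and~\ref{trial} into (\ref{varid}). Up to $O(\eps\tau m)$, we find that $J_\tau[g]$ equals
$$
\tau\int_{\pD^n}\{(1+2b)(1-\lambda_1)-(1+\lambda_1)b^2\}v^2\,dS-2\tau\int_{\pD^d}v^2\,dS .
$$
The expression in braces is $(1+b)(1-\lambda_1)=2b$. This proves the case $g'=g$.

The difference to be estimated is bilinear in $(g,g')$. It is symmetric, because $\int g'w_g\,dx=a_\tau[w_{g'},w_g]$. Normalize both norms on the right to one, and apply the first case to $g$, $g'$ and $g+g'$. \qed

\subsection{The second term}

{\it Proof of Theorem~\ref{second}.} Here $v=v_f$, $m=m_\tau$ and $L=\log\tau$. Choose $d_0\le l_0/4$ so small that $x+s\nu_x$, with $x\in\pD$ and $0\le s\le d_0$, gives normal coordinates. Then $\rho=s$ is $C^2$. The volume element is $j\,ds\,dS$, where $j=(1+\kappa_1s)(1+\kappa_2s)$ and $\kappa_1+\kappa_2=2{\mathcal M}$. Also $\Delta\rho=\partial_sj/j$. Put
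$$
\hat v(x,s)=e^{-\tau s}v(x+s\nu_x),\qquad v_*(x)=v(x)+\tau^{-4}e^{-\tau l_0}.
$$
Then $\partial_s\hat v(x,0)=r(x)$, and $\int_{\pD}v_*^2\,dS\le Cm$ by Lemma~\ref{lower}. We claim that
\begin{equation}\label{vhat}
|\partial_s^k\hat v(x,s)|\le CL^kv_*(x)\qquad(k=0,1,2).
\end{equation}
For $y\in B$, let $\ell$ be the length of $y-x-s\nu_x$, and let $\vartheta$ be its angle with $\nu_x$. The set $D$ contains a ball of fixed radius $r_0$ tangent at $x$. The distance from its center to $y$ is at least $l_0+r_0$, which means that
$$
(\ell+s+r_0)^2-2\ell(s+r_0)(1-\cos\vartheta)\ge(l_0+r_0)^2 .
$$
Hence $t=\tau(\ell+s-l_0)\ge0$ satisfies
$$
0\le\partial_st=\tau(1-\cos\vartheta)\le Ct,\qquad0\le\partial_s^2t=\tau\ell^{-1}\sin^2\vartheta\le Ct .
$$
The kernel of $\hat v$ is $e^{-\tau l_0-t}/(4\pi\ell)$, so its $k$-th derivative in $s$ is at most $C(1+t)^ke^{-\tau l_0-t}$ in modulus. If $t\le5L$, this is at most $CL^k\Phi_\tau(x,y)$, because $\ell+s\ge|x-y|$. If $t>5L$, it is at most $C\tau^{-4}e^{-\tau l_0}$. This proves (\ref{vhat}).

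Let $\chi(s)$ be smooth, equal to $1$ for $s\le d_0/2$ and to $0$ for $s\ge d_0$. We now take
$$
Z=\chi(\rho)e^{-2\tau\rho}v,\qquad\beta(x+s\nu_x)=b(x),\qquad P=\beta Z .
$$
The function $\beta$ is Lipschitz, and $\|Z\|_\tau^2\le C\tau m$ by (\ref{grad}) and (\ref{vhat}). On $\pD$ we have $\partial_\nu Z=r-\tau v$. The function $F=(\tau^2-\Delta)Z$ satisfies
$$
F=\tau e^{-\tau s}(4\partial_s\hat v+2\hat v\Delta\rho)\qquad(s\le d_0/2),
$$
and $|F|\le C\tau Le^{-\tau s}v_*$ for all $s\le d_0$. Thus $\|F\|_{L^2(\Omega)}^2\le C\tau L^2m$. For $\|\varphi\|_\tau=1$, Green's formula gives
\begin{align*}
\langle P,\varphi\rangle_\tau&=\langle Z,\beta\varphi\rangle_\tau+\int_\Omega\nabla\beta\cdot(Z\nabla\varphi-\varphi\nabla Z)\,dx\\
&=\int_{\pD}b(\tau v-r)\varphi\,dS+O\big(L(m/\tau)^{1/2}\big).
\end{align*}
Since $|r|\le CLv_*$, it follows from (\ref{Bv}) and (\ref{trace}) that ${\mathcal E}(P)^2\le CL^2m/\tau$. Similarly,
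\begin{align*}
\|P\|_\tau^2&=\langle Z,\beta^2Z\rangle_\tau+\int_\Omega|\nabla\beta|^2Z^2\,dx\\
&=\int_{\pD}b^2(\tau v-r)v\,dS+\int_\Omega\beta^2FZ\,dx+O(m/\tau).
\end{align*}
For $s\le d_0/2$ we have $FZj=\tau e^{-2\tau s}(4j\hat v\,\partial_s\hat v+2\hat v^2\partial_sj)$. The bracket equals $4rv+4{\mathcal M}v^2$ at $s=0$, and its derivative in $s$ is $O(L^2v_*^2)$ by (\ref{vhat}). Integrating in $s$, we obtain
$$
\|P\|_\tau^2=\int_{\pD}b^2(\tau v^2+rv+2{\mathcal M}v^2)\,dS+O(L^2m/\tau).
$$
So, up to $O(L^2m/\tau)$, the right side of (\ref{varid}) is an integral over $\pD$. Its integrand on $\pD^n$ is
$$
(1+2b)v\{\tau(1-\lambda_1)v+r-\lambda_0v\}-b^2\{\tau(1+\lambda_1)v^2+rv+(2{\mathcal M}+\lambda_0)v^2\},
$$
and on $\pD^d$ it is $-2\tau v^2-2rv-2{\mathcal M}v^2$. Both agree with Theorem~\ref{second}. \qed

\subsection{Contribution of one stationary point}

We use the notation of section~\ref{s2}. By (\ref{normal}), $y_0$ is the only point of $\overline B$ nearest to $x_0$. In the integral defining $v(x(\xi/\sqrt\tau))$, we may therefore restrict $y$ to a small neighborhood of $y_0$. Substitute $y=y(\zeta/\sqrt\tau,s/\tau)$, whose Jacobian is $\tau^{-2}$. By (\ref{taylor})--(\ref{qlow}) and dominated convergence, for fixed $\xi$,
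\begin{equation}\label{vlim}
\tau^2e^{\tau l_0}v(x(\xi/\sqrt\tau))\to\frac{f(y_0)}{4\pi l_0}\int_{\R^2}e^{-q(\xi,\zeta)}d\zeta=\frac{f(y_0)}{2\sqrt{\det S}}\,e^{-K\xi\cdot\xi/2}.
\end{equation}

\noindent{\it Proof of Corollary~\ref{nondeg}.} Write $\int_{\pD}bv^2\,dS$ as an integral over $\pD\times B\times B$. Outside small neighborhoods of the finitely many points $(x_0,y_0,y_0)$, it is negligible. Near such a point, rescale all variables as above and multiply by $\tau^5e^{2\tau l_0}$. Since $q$ is positive definite, the integrand is bounded by $Ce^{-c\Lambda}$, where $\Lambda=|\xi|^2+|\zeta|^2+|\tilde\zeta|^2+s+\tilde s$. The integral therefore tends to
$$
b(x_0)\frac{f(y_0)^2}{4\det S}\int_{\R^2}e^{-K\xi\cdot\xi}d\xi=\frac{\pi b(x_0)f(y_0)^2}{4\det S\sqrt{\det K}} .
$$
In the H\"older case, the remainder in (\ref{taylor}) is $O(\varrho^{1+\theta/2})$. The integrand then differs from its limit by at most $C\tau^{-\theta/2}(1+\Lambda)^2e^{-c\Lambda}$, which gives the rate. The same argument shows that $m_\tau=O(\tau^{-5}e^{-2\tau l_0})$. Now apply Theorem~\ref{top}. \qed

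\noindent{\it Proof of Theorem~\ref{profile}.} Suppose first that $\lambda_1$ is Lipschitz, so that we can take $\omega(s)=Cs$. Put $y_\tau=y(\zeta/\sqrt\tau,0)$. By the mean value property, there is a positive multiple $g'$ of the characteristic function of $\{|y-y_\tau|\le l_0/2\}$ such that $\int g'z\,dy=z(y_\tau)$ whenever $(\Delta-\tau^2)z=0$ near this ball. Then $g'\in{\mathcal F}$ and $v_{g'}=\Phi_\tau(\cdot,y_\tau)$ on $\pD$. Proposition~\ref{key} gives
\begin{equation}\label{point}
\Big|R_f(y_\tau)-2\tau\int_{\pD}b\,v\,\Phi_\tau(\cdot,y_\tau)\,dS\Big|\le Cm_\tau^{1/2}\|\Phi_\tau(\cdot,y_\tau)\|_{L^2(\pD)} .
\end{equation}
For $x\in\pD$, the convex set $B$ lies in a half-space at distance $l_0$ from $x$. Integration over this half-space gives
$$
v(x)\le\tfrac12\|f\|_\infty\tau^{-2}e^{-\tau l_0}.
$$
Moreover, $x_0$ is the only point of $\overline D$ nearest to $y_0$. So (\ref{taylor}) and (\ref{qlow}) give, for fixed $\zeta$,
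$$
\Phi_\tau(x,y_\tau)\le Ce^{-\tau l_0-c\tau|x-x_0|^2}\qquad(x\in\pD).
$$
Hence the right side of (\ref{point}) is $O(\tau^{-5/2}e^{-2\tau l_0})$. The same two bounds justify dominated convergence after the substitution $x=x(\xi/\sqrt\tau)$. By (\ref{vlim}),
$$
\tau^2e^{2\tau l_0}R_f(y_\tau)\to\frac{b(x_0)f(y_0)}{4\pi l_0\sqrt{\det S}}\int_{\R^2}\exp\Big(-\frac{W\xi\cdot\xi-2\xi\cdot\zeta+S\zeta\cdot\zeta}{2l_0}\Big)d\xi ,
$$
which is the asserted limit.

If $\lambda_1$ is only continuous, approximate it uniformly from above and below by nonnegative Lipschitz functions. By Lemma~\ref{max}, $R_f(y_\tau)$ lies between the two corresponding values. The limit is continuous in $\lambda_1(x_0)$, so the result follows. \qed

\subsection{Cancellation to all orders}\label{s54}

We prove the claim of Example~\ref{flat}. Let $x_0=(0,0,a+l_0)$, and let $x^*$ be the mirror image of $x$ in the plane $x_3=a+l_0$. Take a cutoff $\chi$ equal to $1$ near $x_0$, supported in a small ball in which $\pD^+$ is flat. Take a cutoff $\tilde\chi$ equal to $1$ near $\overline{D^+}$, supported so close to this set that $\dist(\cdot,B)>l_0$ and $x_3>0$ on the support of $(1-\chi)\tilde\chi$. Put
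$$
P_+(x)=\chi(x)v(x^*)+(1-\chi(x))\tilde\chi(x)v(x).
$$
Then $P_+=v$ on $\pD^+$. On $\overline\Omega\cap\operatorname{supp}\nabla\chi$ we have $\dist(x^*,B)>l_0$. So $(\Delta-\tau^2)P_+$ in $\Omega$ and $\partial_\nu P_++\partial_\nu v$ on $\pD^+$ are both $O(e^{-\tau(l_0+\delta)})$. Hence
$$
\langle P_+,\varphi\rangle_\tau=\int_{\pD^+}\varphi\,\partial_\nu v\,dS+O(e^{-\tau(l_0+\delta)})\|\varphi\|_\tau\qquad(\varphi\in H^1(\Omega)).
$$
Also $\|P_+\|_\tau\le C\tau e^{-\tau l_0}$. Let $P(x)=P_+(x)-P_+(-x)$ and $A=\int_{\pD^+}v\partial_\nu v\,dS$. By symmetry, ${\mathcal E}(P)^2$ and $a_\tau[P,P]-2A$ are negligible. Up to a negligible term, (\ref{varid}) now gives $J_\tau[f]=3A-A-2A=0$. \qed

\section{Estimates of the positive and negative parts}\label{s6}

We work under the assumptions of Theorem~\ref{distance}. For measurable $U\subset B$, write $v_U$ and $R_U$ for $v_g$ and $R_g$ with $g=f1_U$.

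\begin{Lemma}\label{parts}
(1) $\|R_f\|_{L^2(B)}=O(e^{-\tau\ell})$ for every $\ell<2l_0$. If $U,U'\subset B$ and $\overline U\cap\overline{U'}\cap Y=\emptyset$, then $\|R_U\|_{L^2(U')}$ is negligible.

\noindent(2) If $\overline U\cap Y^\mp=\emptyset$, then $\|(R_U)_\mp\|_{L^2(B)}$ is negligible.

\noindent(3) If $\overline U\cap Y^\mp=\emptyset$, then
$$
\pm J_\tau[f1_U]\ge c\tau\int_{\pD^\pm}v_U^2\,dS-Ce^{-\tau(2l_0+\delta)}.
$$
\end{Lemma}
{\it Proof.} (1) Apply Lemma~\ref{agmon} to (\ref{R}) with $\psi=\dist(\cdot,U)$. On $\pD$ we have $\dist(x,U)+\dist(x,U')\ge2l_0$. By (\ref{normal}), equality forces $x+l_0\nu_x\in\overline U\cap\overline{U'}\cap Y$. Both assertions follow.

(2) Let $\vartheta$ be the angle between $\nu_x$ and $y-x$. Then
$$
\cB\Phi_\tau(x,y)=\{(\tau+|x-y|^{-1})\cos\vartheta-\tau\lambda_1-\lambda_0\}\Phi_\tau(x,y).
$$
By compactness and (\ref{normal}), there is $\delta>0$ such that every $(x,y)\in\pD\times\overline U$ with $|x-y|\le l_0+2\delta$ satisfies $x\in\pD^\pm$ and $\cos\vartheta\ge1-\mu_1/2$. For such pairs with $x\in\pD^n$, (\ref{gap}) gives $\pm\cB\Phi_\tau\ge0$. Therefore
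$$
(\cB v_U)_\mp\le C\tau e^{-\tau(l_0+\delta)}\qquad\text{on }\pD^n .
$$
Let $z$ solve (\ref{bvp}) with $k=\mp(\cB v_U)_\mp$, where $h=-v_U$ for the upper sign and $h=0$ for the lower sign. For the upper sign, $\dist(U,D^d)>l_0+2\delta$. So in both cases Lemma~\ref{agmon} applies with $\psi\equiv l_0+\delta$, and $\|z\|_{L^2(B)}$ is negligible. The function $\pm(R_U-z)$ has nonnegative data, so it is nonnegative by Lemma~\ref{max}. Hence $(R_U)_\mp\le|z|$.

(3) For the upper sign, raise $\lambda_1$ to $1-\mu_1$ on $\pD^{n_+}$ and to $\|\lambda_1\|_\infty$ on $\pD^{n_-}$. For the lower sign, reduce it to $0$ on $\pD^{n_+}$ and to $1+\mu_1$ on $\pD^{n_-}$. By Lemma~\ref{max}, this does not increase $\pm J_\tau[f1_U]$. The new coefficient is continuous, and the new $b$ satisfies $\pm b\ge c$ on $\pD^\pm$. Since $\int_{\pD^\mp}v_U^2\,dS$ is negligible, Proposition~\ref{key} gives the assertion. \qed

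\noindent{\it Proof of Theorem~\ref{distance}.} Fix a sign. Let ${\mathcal O}$ be an open set with $Y^\pm\subset{\mathcal O}$ and $\overline{\mathcal O}\cap Y^\mp=\emptyset$. Put $U_0=B\cap{\mathcal O}$ and $U_0'=B\setminus{\mathcal O}$.

Suppose that $y_0\in U\cap Y^\pm$. Let $U_1$ be the intersection of $B$ with a ball centered at $y_0$ whose closure lies in $U\cap{\mathcal O}$. Then
$$
\int_{U\cap B}(fR_f)_\pm\,dy\ge\pm J_\tau[f1_{U_1}]\pm\int_{U_1}fR_{U_0\setminus U_1}\,dy\pm\int_{U_1}fR_{U_0'}\,dy .
$$
Apply parts (3), (2) and (1) of Lemma~\ref{parts} to the three terms, in this order. By Lemma~\ref{lower}, their sum is at least $c\tau^{-7}e^{-2\tau l_0}$. Lemma~\ref{parts}~(1) gives the matching upper bound. This proves the first half of (2).

Suppose that $\overline U\cap Y^\pm=\emptyset$, and choose ${\mathcal O}$ so that also $\overline{\mathcal O}\cap\overline U=\emptyset$. In $L^2(U\cap B)$, $R_{U_0}$ is negligible by Lemma~\ref{parts}~(1), and $(R_{U_0'})_\pm$ is negligible by Lemma~\ref{parts}~(2). This proves the second half of (2).

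For $T>2l_0$, (1) follows from (2) with $U=\R^3$, since $Y\ne\emptyset$. For $T<2l_0$, it follows from (\ref{trunc}) and Lemma~\ref{parts}~(1).

Finally, $\overline{U_0}\cap\overline{U_0'}\cap Y=\emptyset$. By Lemma~\ref{parts}~(1), we may replace $R_f$ by $R_{U_0}$ on $U_0$ and by $R_{U_0'}$ on $U_0'$, with negligible error. Lemma~\ref{parts}~(2) then shows that $I^\pm_\tau\mp J_\tau[f1_{U_0}]$ is negligible. The functions $v-v_{U_0}$ on $\pD^\pm$ and $v_{U_0}$ on $\pD^\mp$ are $O(e^{-\tau(l_0+\delta)})$. Since $\pm b\ge c$ on $\pD^\pm$, Proposition~\ref{key} yields (3). \qed

\appendix
\section{Appendix. Comparison and decay of weak solutions}

We consider $z\in H^1(\Omega)$ satisfying
\begin{equation}\label{bvp}
a_\tau[z,\varphi]=\int_{\pD^n}k\varphi\,dS\quad(\varphi\in V),\qquad z=h\ \text{ on }\pD^d .
\end{equation}
Here $k\in L^\infty(\pD^n)$, and $h$ is $C^1$ in a fixed neighborhood of $\pD^d$. Both may depend on $\tau$. By coercivity, there is exactly one solution.

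\begin{Lemma}\label{max}
If $k\ge0$ and $h\ge0$, then $z\ge0$. For $g\in{\mathcal F}$, the function $R_g$ is pointwise nonincreasing with respect to $\lambda_1$.
\end{Lemma}
{\it Proof.} We have $z_-\in V$ and $0\le a_\tau[z,z_-]=-a_\tau[z_-,z_-]$, so $z_-=0$. In the same way, $w_g\ge0$. Let $\tilde w_g$ correspond to $\tilde\lambda_1\ge\lambda_1$. Then $w_g-\tilde w_g$ solves (\ref{bvp}) with $h=0$ and $k=\tau(\tilde\lambda_1-\lambda_1)\tilde w_g\ge0$. This $k$ lies in $L^2(\pD^n)$, which suffices for the same argument. \qed

\begin{Lemma}\label{agmon}
Suppose that $|k|$, $|h|$ and $|\nabla h|$ are at most $C\tau e^{-\tau\psi}$, where $\psi\in C(\R^3)$ does not depend on $\tau$. Let $\emptyset\ne U'\subset B$ and
$$
\ell<\min_{x\in\pD}\{\psi(x)+\dist(x,U')\}.
$$
Then $\|z\|_{L^2(U')}=O(e^{-\tau\ell})$.
\end{Lemma}
{\it Proof.} Choose $\kappa\in(0,1)$, $\ell'>\ell$ and a bounded neighborhood ${\mathcal N}$ of $\pD$, disjoint from $B$, on which $\psi+\kappa\dist(\cdot,U')\ge\ell'$. Put $\phi=-\kappa\min\{\dist(\cdot,U'),M\}$, where $M=\sup_{\mathcal N}\dist(\cdot,U')$. Let $\chi$ be a cutoff equal to $1$ near $\pD^d$, supported in ${\mathcal N}$ and in the domain of $h$. Then $\tilde z=e^{\tau\phi}(z-\chi h)$ lies in $V$, and
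$$
a_\tau[z-\chi h,e^{\tau\phi}\tilde z]=a_\tau[\tilde z,\tilde z]-\tau^2\int_\Omega|\nabla\phi|^2\tilde z^2\,dx\ge(1-\kappa^2-C/\tau)\|\tilde z\|_\tau^2 .
$$
By (\ref{bvp}) and (\ref{trace}), the left side is at most $C\tau^2e^{-\tau\ell'}\|\tilde z\|_\tau$. Since $\tilde z=z$ on $U'$, the lemma follows. \qed

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.
\bibitem{I99} M. Ikehata, Enclosing a polygonal cavity in a two-dimensional bounded domain from Cauchy data, \emph{Inverse Problems} 15 (1999), 1231--1241.
\bibitem{I10} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval, \emph{Inverse Problems} 26 (2010), 055010.
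\bibitem{I12} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval: II. Obstacles with a dissipative boundary or finite refractive index and back-scattering data, \emph{Inverse Problems} 28 (2012), 045010.
\bibitem{I13} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval: III. Sound-soft obstacle and bistatic data, arXiv:1302.2389.
\bibitem{I14} M. Ikehata, Extracting the geometry of an obstacle and a zeroth-order coefficient of a boundary condition via the enclosure method using a single reflected wave over a finite time interval, \emph{Inverse Problems} 30 (2014), 045011; arXiv:1310.8047.
\bibitem{I17} M. Ikehata, A remark on finding the coefficient of the dissipative boundary condition via the enclosure method in the time domain, arXiv:1511.04163.
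\bibitem{KK} M. Kawashita and W. Kawashita, Asymptotic behavior of the indicator function in the inverse problem of the wave equation for media with multiple types of cavities, arXiv:2402.13012.
\bibitem{LZ} Y. Lou and M. Zhu, A singularly perturbed linear eigenvalue problem in $C^1$ domains, \emph{Pacific J. Math.} 214 (2004), 323--334.
\end{thebibliography}

\end{document}
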